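# A short proof of almost sure posterior normality for the Hurst parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fractional Brownian motion is observed at the times $j/n$, $0\le j\le n$, and its Hurst parameter is given the uniform prior on $(0,1)$. We give a short proof of the theorem of Päivärinta and Piiroinen that the exact posterior is almost surely asymptotically normal at scale $1/(\sqrt n\log n)$. The proof uses no asymptotic theory of Toeplitz matrices: one trace bound and Jensen's inequality replace it. It also gives convergence in total variation at rate $n^{-1/2}$. We centre at the posterior mode, and show that the centre has to depend on the data.

## 1. The theorem

### Setting

Let $X$ be a standard fractional Brownian motion with Hurst parameter $h\in(0,1)$. We observe
$$Y=\big(X(j/n)-X((j-1)/n)\big)_{j=1}^n .$$

Let $dm=dt/2\pi$ on $[-\pi,\pi]$, and let $e_t=(e^{ijt})_{j=1}^n$. An even, real, integrable function $g$ defines the real symmetric Toeplitz matrix
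$$T(g)=\int g(t)\,e_te_t^*\,dm(t).$$
We have $T(1)=I$, and $g\le g'$ implies $T(g)\preceq T(g')$ in the positive semidefinite order.

If the Hurst parameter is $u$, then $Y\sim N(0,n^{-2u}T_u)$ with $T_u=T(f_u)$. The diagonal entries of $T_u$ equal $1$, and $f_u$ is the spectral density of fractional Gaussian noise ([S]; see also [BF, §2]):
$$f_u(t)=\Gamma(2u+1)\sin(\pi u)\,s(t)\sum_{k\in\mathbb Z}|t+2\pi k|^{-2u-1},\qquad s(t)=|e^{it}-1|^2. \tag{1}$$

Write $L=\log n$. Under the uniform prior, the posterior density of the unknown parameter $H$ is proportional to $e^{n\ell(u)}$ on $(0,1)$, where
$$\ell(u)=uL-\frac1{2n}\log\det T_u-\frac{n^{2u}}{2n}\,Y^\top T_u^{-1}Y .$$

Throughout, $c$ and $C$ are positive constants that depend only on $h$ and may change from line to line. We always assume $n\ge n_0(h)$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

**Theorem.** *Let $h\in(0,1)$. With probability at least $1-8n^{-2}$, and hence almost surely for all large $n$, the following hold.*

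1. *The posterior has a unique mode $\alpha_n$. With $c_n=-\ell''(\alpha_n)/L^2$,*
$$|\alpha_n-h|\le \frac{C}{\sqrt{n\log n}},\qquad |c_n-2|\le \frac C{\log n}.$$
2. *The posterior density $p_n$ of $\widetilde H_n=(H-\alpha_n)\sqrt{c_nn}\,\log n$ satisfies*
$$\int_{\mathbb R}(1+x^2)\,|p_n(x)-\varphi(x)|\,dx\le \frac C{\sqrt n}.$$

Integrating against $x$ and $x^2$ gives, almost surely,
$$\mathbb E(H\mid Y)=\alpha_n+O\Big(\frac1{n\log n}\Big),\qquad \operatorname{Var}(H\mid Y)=\frac{1+O(n^{-1/2})}{c_n\,n\log^2n}. \tag{2}$$
The second formula also holds for $\mathbb E((H-\alpha_n)^2\mid Y)$. In particular, the posterior converges almost surely to the point mass at $h$. By bounded convergence, its mean and mode are asymptotically unbiased. (Put $\alpha_n=1/2$ when there is no unique mode.)

### Previous results

The main theorem of Päivärinta and Piiroinen [PP, Theorem 7.13] asserts that there are $\alpha_n$ with $|\alpha_n-h|\le M/\log^2n$, and bounded $c_n$, such that the posterior law of $\widetilde H_n$ tends almost surely to $N(0,1)$. Their Corollary 7.14 identifies $\alpha_n$ asymptotically with the posterior mean and mode. It also gives the variance with relative error $O(n^{-1/4})$. The Theorem and (2) contain these statements.

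Their argument uses a combinatorial moment expansion, a Szegő factorisation, an extension of the Rambour–Seghier entrywise asymptotics for $T_u^{-1}$, a uniform strong law for quadratic forms, and Fisher–Hartwig determinant asymptotics.

One point in [PP] needs correction. The argument there drops the determinant and replaces the quadratic form in the exponent by its limit. It therefore arrives at a deterministic $\alpha_n$. Section 5 shows that no deterministic centre can work, so the statement must be read with a data-dependent $\alpha_n$, as above.

The closest other results are the following.

- **Fixed sampling interval.** Asymptotic normality of the exact maximum likelihood estimator is due to Dahlhaus [D] and to Lieberman, Rosemarin and Rousseau [LRR]. Local asymptotic normality is due to Cohen, Gamboa, Lacaux and Loubes [CGLL]. Philippe and Rousseau [PR] expand the posterior under long memory.
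- **High-frequency sampling.** The rate $\sqrt n\log n$ and the information constant $2$ are due to Kawai [Kw]. Brouste and Fukasawa [BF] prove local asymptotic normality with unknown scale. Chong and Mies [CM] treat general Gaussian arrays, and Simas and Wallin [SW] treat stationary fields on a fixed domain.

The standard tool in this literature is a limit theorem for traces of products of Toeplitz matrices and their inverses. I know of no other treatment of the almost sure statement of [PP]. That statement also requires control of the likelihood as $u\to0$ and $u\to1$.

### What is new

The main contribution is the proof. It needs only formula (1), elementary inequalities and Taylor's theorem. It never approximates $T_u^{-1}$, and it needs no limit theorem for Toeplitz traces or determinants. All $h\in(0,1)$ are treated at once.

Crude bounds first confine the posterior to $|u-h|\le K/\log n$. In that window, the normalised change in $T_u$ and its derivatives are all dominated by one matrix of bounded norm and small trace. Probability therefore enters only through four fixed quadratic forms, and no uniform law of large numbers is needed.

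The total variation rate, the sharper bounds in part 1 and in (2), and the correction of the centre are by-products.

## 2. Three elementary facts

**The spectral density.** Let $0<|t|\le\pi$. With absolute constants, $s(t)\asymp t^2$ and $\Gamma(2u+1)\sin\pi u\asymp u(1-u)$. The terms with $k\ne0$ in (1) have sum $\asymp\sum_{k\ge1}k^{-2u-1}\asymp1/u$. Hence $f_u(t)\asymp(1-u)(u|t|^{1-2u}+t^2)$. In particular,
$$c(1-u)\,s\le f_u\le C(1-u)/s\quad\text{for all }u\in(0,1),\qquad f_h(t)\asymp|t|^{1-2h}. \tag{3}$$

Put $w(t)=\log(10/|t|)\ge1$. For $u$ in a fixed compact neighbourhood of $h$ in $(0,1)$,
$$|\partial_u^jf_u|\le Cw^jf_u\qquad(j=1,2,3). \tag{4}$$
Indeed, each differentiation multiplies the term $k=0$ by $-2\log|t|$. The rest of the series has bounded derivatives, and the whole series is at least $\pi^{-3}$. The factor $\Gamma(2u+1)\sin\pi u$ is smooth and positive.

**A Schwarz inequality.** Let $f>0$ and $g$ be even, with $f$ and $g^2/f$ integrable. Then
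$$T(g)\,T(f)^{-1}\,T(g)\preceq T(g^2/f). \tag{5}$$
To see this, note that
$$2y^\top T(g)x\le y^\top T(f)y+x^\top T(g^2/f)x$$
because the corresponding inequality holds under the integral sign. Now take $y=T(f)^{-1}T(g)x$.

**Gaussian quadratic forms.** Put $\xi=n^hY$ and $Z=T_h^{-1/2}\xi$, so that $Z\sim N(0,I)$. Let $M$ be a deterministic symmetric matrix with eigenvalues $\mu_i$ and operator norm $\|M\|$. If $|\tau|\,\|M\|\le1/4$, then
$$\log\mathbb E\,e^{\tau(Z^\top MZ-\operatorname{tr}M)}=\sum_i\Big(-\tfrac12\log(1-2\tau\mu_i)-\tau\mu_i\Big)\le2\tau^2\operatorname{tr}M^2. \tag{6}$$
Apply Markov's inequality with $\tau=\pm\sqrt{L/n}/\|M\|$. With probability at least $1-2n^{-2}$,
$$|Z^\top MZ-\operatorname{tr}M|\le4\|M\|\sqrt{nL}. \tag{7}$$
This is the usual Chernoff argument; compare [LM].

## 3. One matrix controls the whole window

For even functions $\psi$ with $f_h\psi$ integrable, define
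$$\Psi(\psi)=T_h^{-1/2}\,T(f_h\psi)\,T_h^{-1/2}.$$
This map is linear and order preserving, and $\Psi(1)=I$. It has two further properties.

- By (5) with $f=f_h$ and $g=f_h\psi$, we have $\Psi(\psi)^2\preceq\Psi(\psi^2)$. This is an instance of Kadison's inequality [Ka].
- For a unit vector $x$, we have $x^\top\Psi(\psi)x=\int\psi\,d\nu_x$, where $d\nu_x=|e_t^*T_h^{-1/2}x|^2f_h\,dm$ is a probability measure.

**Lemma 1.** *With $\delta=(1-h)/2$, we have $\operatorname{tr}\Psi(e^{\delta w})\le Cn$.*

*Proof.* Inequality (5) gives $T_h^{-1}\preceq T(1/f_h)$. With $g=f_he^{\delta w}$, it follows that
$$\operatorname{tr}\Psi(e^{\delta w})\le\operatorname{tr}\big(T(1/f_h)T(g)\big)=\iint\frac{g(t')}{f_h(t)}\,|e_t^*e_{t'}|^2\,dm(t)\,dm(t').$$
The kernel $|e_t^*e_{t'}|^2$ has integral $n$ in each variable. By Young's inequality $ab\le a^{1/(1-h)}+b^{1/h}$, the right side is at most
$$n\int f_h^{-1/(1-h)}\,dm+n\int g^{1/h}\,dm .$$
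By (3), the integrands are of order $|t|^{(2h-1)/(1-h)}$ and $|t|^{(1-2h-\delta)/h}$. Both exponents exceed $-1$. ∎

From now on we write $u=h+\theta/L$ and
$$A(\theta)=T_h^{-1/2}T_uT_h^{-1/2}=\Psi(f_u/f_h),\qquad R(\theta)=A(\theta)-I .$$
Derivatives of these matrices are taken in $\theta$.

**Lemma 2.** *Fix $K=K(h)>0$. There is a deterministic matrix $G\succeq0$, independent of $\theta$, such that for all $|\theta|\le K$ and $0\le j\le3$,*
$$A(\theta)\succeq cI,\qquad R^{(j)}(\theta)^2\preceq G,\qquad\|G\|\le C,\qquad\operatorname{tr}G\le Cn/L^2 .$$

*Proof.* Put $r=f_u/f_h$ and $\eta=w/L$. By (4), $|\partial_\theta^jr|\le C\eta^jr$ for $j=1,2,3$. The case $j=1$ gives $|\log r|\le a\eta$ for a constant $a>0$. Consequently, with $b=2a+4$ and a constant $C_0$,
$$|\partial_\theta^j(r-1)|^2\le C_0\,\eta^2e^{b\eta}\qquad(0\le j\le3).$$
Define $G=C_0\Psi(\eta^2e^{b\eta})$. For large $n$ we have $\eta^2e^{b\eta}\le CL^{-2}e^{\delta w}$, so Lemma 1 gives the bound on $\operatorname{tr}G$. The same domination permits differentiation under the integral sign. Hence
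$$R^{(j)}(\theta)^2=\Psi\big(\partial_\theta^j(r-1)\big)^2\preceq\Psi\big(|\partial_\theta^j(r-1)|^2\big)\preceq G.$$

Let $x$ be a unit vector. By Lemma 1, $\int e^{\delta w}d\nu_x\le\operatorname{tr}\Psi(e^{\delta w})\le Cn$. For fixed $\beta>0$ and large $n$, Jensen's inequality gives
$$\int e^{\beta\eta}\,d\nu_x\le(Cn)^{\beta/(\delta L)}\le C_\beta ,$$
because $n^{1/L}=e$. Taking $\beta=b+2$ gives $x^\top Gx\le C$. Taking $\beta=a$ gives
$$x^\top Ax\ge\int e^{-a\eta}\,d\nu_x\ge\Big(\int e^{a\eta}\,d\nu_x\Big)^{-1}\ge c.\qquad∎$$

## 4. Proof of the Theorem

Let $D$ be the $(n-1)\times n$ difference matrix, $(Dx)_j=x_{j+1}-x_j$. We work on the event that (7) holds for the four matrices
$$I,\qquad T_h^{1/2}D^\top DT_h^{1/2},\qquad A'(0),\qquad G.$$
Here $G$ corresponds to the deterministic constant $K$ found in Step 1, which uses only the first two matrices. The event has probability at least $1-8n^{-2}$, so by Borel–Cantelli it occurs almost surely for all large $n$. The rest of the proof is deterministic.

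Put
$$\lambda(\theta)=\ell(u)-hL=\theta-\frac1{2n}\log\det T_u-\frac{e^{2\theta}}{2n}\,\xi^\top T_u^{-1}\xi .$$

### Step 1. Localisation

We show that there is $K=K(h)>0$ such that, for all $u\in(0,1)$,
$$|\theta|>K\quad\Longrightarrow\quad\lambda(\theta)\le\lambda(0)-1. \tag{8}$$

The matrix $T(s)$ is tridiagonal with entries $-1,2,-1$, so its determinant is $n+1$. By (3),
$$\det T_u\ge(c(1-u))^n.$$

Next, $DT_uD^\top$ is the Toeplitz matrix of order $n-1$ with symbol $sf_u$. By (3), $\|DT_u^{1/2}\|^2\le C(1-u)$, and therefore
$$|D\xi|^2\le C(1-u)\,\xi^\top T_u^{-1}\xi .$$
The matrix $T_h^{1/2}D^\top DT_h^{1/2}$ has norm at most $C$ and trace $(n-1)\int sf_h\,dm$. So (7) gives $|D\xi|^2\ge cn$. Together these bounds give
$$\lambda(\theta)\le C+\tfrac12\log v-cv,\qquad\text{where } v=\frac{e^{2\theta}}{1-u}.$$

The right side tends to $-\infty$ as $v\to0$ and as $v\to\infty$. For $\theta\ge0$ we have $v\ge e^{2\theta}$, and for $\theta\le0$ we have $v\le e^{2\theta}/(1-h)$. So there is $K=K(h)>0$ such that $\lambda(\theta)\le-2$ whenever $|\theta|>K$.

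Finally, $\det T_h\le(\operatorname{tr}T_h/n)^n=1$, and $|Z|^2\le2n$ by (7). Thus $\lambda(0)\ge-1$, which proves (8).

### Step 2. Concavity in the window

Let $|\theta|\le K$ and $B=A^{-1}$. Then
$$\lambda(\theta)=\text{const}+\theta-\tfrac12d(\theta)-\tfrac12e^{2\theta}q(\theta),\qquad d=\tfrac1n\log\det A,\quad q=\tfrac1nZ^\top BZ .$$
By Jacobi's formula and the identity $B=I-BR$,
$$d'=\tfrac1n\operatorname{tr}(BR'),\qquad q=\tfrac1n|Z|^2-\tfrac1nZ^\top BRZ . \tag{9}$$

Lemma 2 and the identity $B'=-BR'B$ show that $B,B',B'',B'''$ have norm at most $C$. By Lemma 2 and (7),
$$Z^\top GZ\le Cn/L^2+C\sqrt{nL}\le Cn/L^2.$$
For $0\le i,j\le3$, the Cauchy–Schwarz inequality now gives
$$|\operatorname{tr}(B^{(i)}R^{(j)})|\le C\sqrt{n\operatorname{tr}G}\le \frac{Cn}L,\qquad
|Z^\top B^{(i)}R^{(j)}Z|\le C|Z|\sqrt{Z^\top GZ}\le \frac{Cn}L .$$

Apply Leibniz's rule to (9), and use $|Z|^2/n=1+O(\sqrt{L/n})$. We find that $q-1$ and the first three derivatives of $d$ and $q$ are all $O(1/L)$. Hence, uniformly for $|\theta|\le K$,
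$$\lambda''(\theta)=-2e^{2\theta}+O(1/L)\le-c,\qquad|\lambda'''(\theta)|\le C. \tag{10}$$

At $\theta=0$ we have $B=I$ and $R=0$, so
$$n\lambda'(0)=\big(n-|Z|^2\big)+\tfrac12\big(Z^\top A'(0)Z-\operatorname{tr}A'(0)\big). \tag{11}$$
Since $\|A'(0)\|\le C$, (7) gives $|\lambda'(0)|\le C\sqrt{L/n}$. By (10), $\lambda'$ has a unique zero $\hat\theta$ in $[-K,K]$, and $|\hat\theta|\le C\sqrt{L/n}$.

By (8), $\hat\theta$ is the unique global maximiser of $\lambda$. Thus $\alpha_n=h+\hat\theta/L$ and $c_n=-\lambda''(\hat\theta)=2+O(1/L)$. This proves part 1.

### Step 3. Laplace's method

Put $x=\sqrt{c_nn}\,(\theta-\hat\theta)$. The density $p_n$ is proportional to
$$g_n(x)=\exp\big(n\lambda(\theta)-n\lambda(\hat\theta)\big),$$
where we set $g_n(x)=0$ if $u\notin(0,1)$.

If $|\theta|\le K$, then Taylor's theorem and (10) give
$$\log g_n(x)\le-cx^2,\qquad|\log g_n(x)+x^2/2|\le C|x|^3/\sqrt n .$$
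Since $|e^y-e^z|\le|y-z|e^{\max(y,z)}$, it follows that
$$|g_n(x)-e^{-x^2/2}|\le Cn^{-1/2}|x|^3e^{-cx^2}.$$

If $|\theta|>K$, then $|x|\ge c\sqrt n$, and $g_n(x)\le e^{-n}$ by (8). Moreover, $g_n$ vanishes for $|x|>\sqrt{c_nn}\,L$. So both $(1+x^2)g_n(x)$ and $(1+x^2)e^{-x^2/2}$ have integral at most $Ce^{-cn}$ over this region.

Altogether,
$$\int_{\mathbb R}(1+x^2)\,|g_n(x)-e^{-x^2/2}|\,dx\le Cn^{-1/2}.$$
In particular $\int g_n\,dx=\sqrt{2\pi}+O(n^{-1/2})$. Dividing by this integral proves part 2. ∎

## 5. The centre must depend on the data

**Proposition.** *There are no deterministic $a_n$ and positive, possibly random, $b_n$ such that the posterior law of $b_n(H-a_n)$ tends almost surely to $N(0,1)$.*

*Proof.* By Lemma 2, the second bracket in (11) has variance $2\operatorname{tr}A'(0)^2\le Cn/L^2$. The central limit theorem for $|Z|^2$ therefore gives $\sqrt n\,\lambda'(0)\Rightarrow N(0,2)$. By (10) and the mean value theorem, $\hat\theta=\lambda'(0)/(2+o(1))$ almost surely. Hence
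$$\sqrt{2n}\,L\,(\alpha_n-h)\Rightarrow N(0,1).$$

Suppose that $a_n$ and $b_n$ exist. Then $\mathbb P(H\le a_n\mid Y)\to1/2$ almost surely. By the Theorem, this probability equals $\Phi\big(\sqrt{c_nn}\,L\,(a_n-\alpha_n)\big)+o(1)$. So $\sqrt n\,L\,(a_n-\alpha_n)\to0$ almost surely. The deterministic sequence $\sqrt{2n}\,L\,(a_n-h)$ would then converge in law to $N(0,1)$, which is impossible. ∎

Part 1 of the Theorem also shows that the mode has no shift of order $(\log n)^{-2}$, contrary to the remark after [PP, Lemma 7.6]. The trace term in (11), which comes from the determinant, cancels that shift.

## Appendix. The uniform strong law

The principal intermediate result of [PP] is their Theorem 6.1. It was not needed above, but the same tools prove it quickly.

**Claim.** *Almost surely, $\frac1n\xi^\top T_u^{-1}\xi\to\int f_h/f_u\,dm$ locally uniformly on $\{u\in(0,1):u>h-\frac12\}$.*

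*Proof.* Fix such a $u$. Constants may now depend on it. Choose $\beta$ and then $p\in(1,\infty)$ with
$$2(h-u)_+<\beta<\min(1,2-2u),\qquad 1-2u<1/p<2-2u-\beta .$$
Then $1/f_u\in L^p$ and $g=f_u|t|^{-\beta}\in L^{p'}$, where $p'$ is the conjugate exponent. Also $f_h\le Cg$. As a quadratic form in $Z$, $\xi^\top T_u^{-1}\xi$ has the same eigenvalues as $W=T_u^{-1/2}T_hT_u^{-1/2}$.

*Fluctuations.* The proof of Lemma 1, with exponents $p$ and $p'$, gives $\operatorname{tr}(T_u^{-1}T(g))\le Cn$. Hence $\operatorname{tr}W\le Cn$. We have $f_h/f_u\le C(g/f_u)^\kappa$ with $\kappa=2(h-u)_+/\beta<1$. Jensen's inequality, as in Lemma 2, gives $\|W\|\le Cn^\kappa$, so $\operatorname{tr}W^2\le Cn^{1+\kappa}$. By (6) with $\tau=\pm n^{-(1+\kappa)/2}$,
$$\mathbb P\big(|\xi^\top T_u^{-1}\xi-\operatorname{tr}W|>\varepsilon n\big)\le C\exp\big(-\varepsilon n^{(1-\kappa)/2}\big).$$
This is summable for every $\varepsilon>0$.

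*The mean.* Let $\sigma_n\psi(t)=\frac1ne_t^*T(\psi)e_t$, the Fejér mean of $\psi$. The Cauchy–Schwarz inequality and (5) give
$$\frac1{\sigma_nf_u(t)}\le\frac1n\,e_t^*T_u^{-1}e_t\le\sigma_n(1/f_u)(t).$$
Integrate against $f_h\,dm$. The middle term becomes $\frac1n\operatorname{tr}W$. The right side tends to $\int f_h/f_u\,dm$, by Fejér's theorem in $L^p$. The left side has lower limit at least this value, by Fatou's lemma and the pointwise form of Fejér's theorem. This proves almost sure convergence for fixed $u$.

*Uniformity.* Since $-\log|t|\ge-\log\pi$, the proof of (4) gives $\partial_uf_u\ge-Cf_u$ on each compact interval of values of $u$. Hence $e^{-Cu}\xi^\top T_u^{-1}\xi$ is decreasing in $u$ there. The limit is continuous in $u$ by dominated convergence. Monotone functions that converge at all rational points to a continuous limit converge locally uniformly. ∎
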